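\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grade}{grade}
\newcommand{\G}{\mathcal{G}_{\infty}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\begin{center}
{\large\bf Simple Modules, Auslander-type Conditions\\ and Weakly Gorenstein Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
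\end{center}

\begin{abstract}
Huang proved that, for an Artin algebra satisfying Auslander-type conditions on both sides, being Gorenstein, being weakly Gorenstein on one side, and having finite self-injective dimension on one side are all equivalent. We give a short, self-contained proof, which only asks which indecomposable injective modules occur in the minimal injective coresolution of the algebra. We also reprove his companion theorem on Gorenstein projective dimension, and show that a left quasi Auslander algebra is Gorenstein as soon as it is weakly Gorenstein on either side. The last result settles a case left open in his paper.
\end{abstract}

\section{Introduction}

An Artin algebra $R$ is {\it Gorenstein} when $\id_RR$ and $\id_{R^{op}}R$ are both finite. It satisfies the {\it Auslander condition} when the terms $E^0,E^1,\dots$ of the minimal injective coresolution of $_RR$ have $\fd_RE^i\leq i$. Relaxing this bound to $i+m$ gives the {\it Auslander-type conditions} of Huang and Iyama \cite{HI}, written $_RR\in\G(m)$. Auslander and Reiten \cite{AR1} conjectured that the Auslander condition forces $R$ to be Gorenstein, and a counterexample has recently been announced in \cite{O}.

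Following Ringel and Zhang \cite{RZ}, $R$ is {\it left weakly Gorenstein} when every finitely generated left module $M$ with $\Ext_R^{\geq1}(M,R)=0$ is Gorenstein projective. The assertion that this property is left-right symmetric is called {\bf WGSC} in \cite{H3}. It implies the Gorenstein symmetry conjecture ({\bf GSC}), according to which one of the two self-injective dimensions is finite only if both are. Huang verified both conjectures under two-sided Auslander-type conditions, in the following form. The notation is explained in Section 2.

\begin{theorem}\label{A} {\rm (\cite[Theorem 4.9]{H3}; Theorem \ref{main} below)}
Suppose that $_RR\in\G(m)$ and $R_R\in\G(m')^{op}$ for some $m,m'\geq0$. Then these conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $R$ is Gorenstein.
\item[$(2)$] $R$ is weakly Gorenstein on both sides.
\item[$(3)$] $\id_RR<\infty$.
\item[$(4)$] $R$ is left weakly Gorenstein.
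\item[$(5)$] $\GP(\Mod R)={}^{\bot}\PP(\Mod R)$.
\item[$(i)^{op}$] Condition $(i)$ holds for $R^{op}$, where $i=3,4,5$.
\end{enumerate}
\end{theorem}

The proof in \cite{H3} shows that a right weakly Gorenstein algebra as above has $\id_RR<\infty$. It identifies infinite syzygies with $\infty$-torsionfree modules by \cite[Theorem 3.4]{HI}, transposes them, and applies the result to an infinite syzygy built by the horseshoe lemma. The symmetry of the self-injective dimensions is quoted from \cite{H1}, and the remaining implications from further sources.

We stay on one side and test weak Gorensteinness on simple modules only. If the injective envelope of a simple module $S$ occurs in no $E^i$, then $\Ext_R^{\geq0}(S,R)=0$, and this is impossible over a left weakly Gorenstein algebra. So every indecomposable injective module occurs in some $E^i$ and has finite projective dimension, which means that $\id_{R^{op}}R<\infty$. When $\id_RR<\infty$, a dimension count gives the same conclusion. Apart from the textbook facts listed in Section 2, nothing is quoted in the proof.

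Several ingredients have precedents.
\begin{itemize}
\item The generalized Nakayama conjecture is known to imply the conjecture of Auslander and Reiten, algebra by algebra \cite{AR1}; see also \cite{KM}.
\item That weak Gorensteinness excludes nonzero modules with $\Ext_R^{\geq0}(M,R)=0$ is implicit in \cite[Section 9]{RZ}; compare \cite[Lemma 3.6]{H2}. Li \cite{L} combines these two observations for virtually Gorenstein algebras.
\item Our dimension count is the familiar count of the summands of a tilting module. Grothendieck groups were applied to self-injective dimensions by Hoshino \cite{Ho}, and the symmetry statements that we reprove are \cite[Corollaries 3 and 4]{H1}.
\item Lemma \ref{gp} is known. Its proof adapts the approximation argument of \cite[Theorem 1.2]{RZ} to arbitrary modules.
\end{itemize}
Our contribution is to see that these ideas suffice for the whole of Theorem \ref{A}, and that they give a one-sided statement (Proposition \ref{key}).

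Section 2 fixes notation, and Section 3 proves that one-sided statement. In Section 4 we deduce Theorem \ref{A} and the other theorem highlighted in \cite{H3}.

\begin{theorem}\label{B} {\rm (\cite[Theorem 4.6]{H3}; Theorem \ref{second} below)}
For $m\geq0$, these conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $R$ is Gorenstein and $_RR\in\G(m)$.
\item[$(2)$] $\id_RR<\infty$ and $_RR\in\G(m)$.
\item[$(3)$] $\GP(\Mod R)\subseteq\G(m)\subseteq\GP(\Mod R)^{\leq m}$.
\item[$(4)$] $\GP(\Mod R)^{\leq s}\subseteq\G(m+s)\subseteq\GP(\Mod R)^{\leq m+s}$ for all $s\geq0$.
\item[$(i)_f$] Condition $(i)$ holds with $\GP(\mod R)$ and $\G(-)\cap\fmod R$ in place of $\GP(\Mod R)$ and $\G(-)$, where $i=3,4$.
\end{enumerate}
\end{theorem}

Finally we treat {\it left quasi Auslander} algebras, those with $_RR\in\G(1)$. For them, all the conditions of Theorem \ref{A} are equivalent with no hypothesis on $R_R$ (Theorem \ref{quasi}). This contains \cite[Theorem 4.10]{H3}, and shows that {\bf WGSC} holds for these algebras, a question left open there.

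\section{Preliminaries}

Throughout, $R$ is an Artin algebra over a commutative Artinian ring $k$, and $\ell$ denotes length over $k$. We write $\Mod R$, $\fmod R$ and $\PP(\Mod R)$ for the categories of all, finitely generated and projective left modules, and put $(-)^*=\Hom(-,R)$. Let $S_1,\dots,S_n$ be the simple left modules, with projective covers $P_j$ and injective envelopes $I_j$.

The minimal injective coresolution of $M$ has terms $E^i(M)$ and cosyzygies $\Omega^{-i}(M)$, for $i\geq0$. We abbreviate $E^i(_RR)$ to $E^i$. Syzygies $\Omega^i(M)$ are taken in a minimal projective resolution, and $\Ext^i=0$ for $i<0$. Set
$$\G(m)=\{M\in\Mod R\mid \fd_RE^i(M)\leq i+m\text{ for all }i\geq0\},$$
and let $\G(m)^{op}$ be the corresponding class of right modules.

For a class $\mathcal X$ of modules, ${}^{\bot}\mathcal X$ consists of the $M$ with $\Ext_R^{\geq1}(M,X)=0$ for all $X\in\mathcal X$. The class $\mathcal X^{\leq s}$ consists of the modules with a resolution of length at most $s$ by modules in $\mathcal X$. A module is {\it Gorenstein projective} if it is the image of a differential in an exact complex of projective modules that $\Hom_R(-,P)$ leaves exact for every projective $P$. These modules form $\GP(\Mod R)$, and $\GP(\fmod R)=\GP(\Mod R)\cap\fmod R$. They embed in free modules and lie in ${}^{\bot}\PP(\Mod R)$. Thus $R$ is left weakly Gorenstein exactly when ${}^{\bot}R\cap\fmod R=\GP(\fmod R)$.

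We use the following textbook facts; see \cite{AF,ARS}.
\begin{enumerate}
\item[(F1)] The injective left modules are the direct sums of copies of the $I_j$. The module $I_j$ is a summand of $E^i(M)$ if and only if $\Ext_R^i(S_j,M)\neq0$.
\item[(F2)] By the standard duality, $\id_{R^{op}}R=\max_j\pd_RI_j$.
\item[(F3)] Flat modules, and products of projective modules, are projective. In particular $\fd_R=\pd_R$.
\end{enumerate}

By (F3), every $M\in\Mod R$ has a {\it projective preenvelope}: a map $M\to Q$, with $Q$ projective, through which all maps from $M$ to projective modules factor. Indeed, every map from $M$ to a product $R^X$ factors through the evaluation map $M\to R^{\Hom_R(M,R)}$. Moreover the free module $R^{(X)}$ is a summand of $R^X$, because the quotient is a direct limit of projective modules, hence flat, hence projective.

\section{Indecomposable injective summands}

We begin with the dimension count.

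\begin{lemma}\label{count}
If $\id_RR<\infty$ and $\pd_RE^i<\infty$ for all $i$, then every $I_j$ is a summand of some $E^i$.
\end{lemma}

\begin{proof}
For $M\in\fmod R$ of finite projective dimension, define $\chi(M)\in\mathbb Q^n$ by
$$\chi(M)_j=\sum_i(-1)^i\,\ell\big(\Ext_R^i(M,S_j)\big).$$
Then $\chi$ is additive on short exact sequences of such modules, and $\chi(P_j)$ is a nonzero multiple of the $j$-th unit vector. Each $E^i(P_j)$ is a summand of $E^i$. So the minimal injective coresolution of $P_j$ is finite, and its terms and cosyzygies have finite projective dimension. This gives
$$\chi(P_j)=\sum_i(-1)^i\chi(E^i(P_j)).$$
Hence $\mathbb Q^n$ is spanned by the vectors $\chi(I_t)$ for which $I_t$ is a summand of some $E^i$. There must be $n$ such indices $t$.
\end{proof}

\begin{lemma}\label{gp}
If $\id_{R^{op}}R<\infty$, then $\GP(\Mod R)={}^{\bot}\PP(\Mod R)$.
\end{lemma}

\begin{proof}
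Let $M\in{}^{\bot}\PP(\Mod R)$, and take an exact sequence $0\to L\to P\to E^0(M)\to0$ with $P$ projective. By (F1) and (F2), $\pd_RL<\infty$, so $\Ext_R^1(M,L)=0$ by dimension shifting. Hence the embedding $M\to E^0(M)$ lifts to an embedding $M\to P$. A projective preenvelope of $M$ is therefore injective, and yields an exact sequence
$$0\to M\to Q\to C\to0.$$
For projective $P'$, the preenvelope property gives $\Ext_R^1(C,P')=0$, while $\Ext_R^{i+1}(C,P')\cong\Ext_R^i(M,P')=0$ for $i\geq1$. So $C\in{}^{\bot}\PP(\Mod R)$, and we can repeat the construction with $C$.

Splice the resulting coresolution with a projective resolution of $M$. We get an exact complex of projective modules whose images all lie in ${}^{\bot}\PP(\Mod R)$, so $M$ is Gorenstein projective.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\pd_RE^i<\infty$ for all $i$. Then these conditions are equivalent, and they hold whenever $\id_RR<\infty$.
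\begin{enumerate}
\item[$(a)$] $\id_{R^{op}}R<\infty$.
\item[$(b)$] $\GP(\Mod R)={}^{\bot}\PP(\Mod R)$.
\item[$(c)$] $R$ is left weakly Gorenstein.
\item[$(d)$] Every $I_j$ is a summand of some $E^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)\Longrightarrow(b)$ This is Lemma \ref{gp}.

$(b)\Longrightarrow(c)$ For $M\in\fmod R$ the functors $\Ext_R^i(M,-)$ commute with direct sums, so ${}^{\bot}R\cap\fmod R\subseteq{}^{\bot}\PP(\Mod R)$.

$(c)\Longrightarrow(d)$ If $I_j$ is a summand of no $E^i$, then $\Ext_R^{\geq0}(S_j,R)=0$ by (F1). By $(c)$, $S_j$ is Gorenstein projective and so embeds in a free module. This contradicts $\Hom_R(S_j,R)=0$.

$(d)\Longrightarrow(a)$ Every $I_j$ has finite projective dimension, so (F2) applies.

Finally, $\id_RR<\infty$ implies $(d)$ by Lemma \ref{count}.
\end{proof}

\section{Gorenstein and weakly Gorenstein algebras}

\subsection{Arbitrary Auslander-type conditions}

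The main theorem now follows at once.

\begin{theorem}\label{main}
If $_RR\in\G(m)$ and $R_R\in\G(m')^{op}$, then the conditions of Theorem \ref{A} are equivalent.
\end{theorem}

\begin{proof}
By (F3), Proposition \ref{key} applies to both $R$ and $R^{op}$. It gives
$$(3)\Longrightarrow(3)^{op}\Longleftrightarrow(4)\Longleftrightarrow(5)
\quad\text{and}\quad
(3)^{op}\Longrightarrow(3)\Longleftrightarrow(4)^{op}\Longleftrightarrow(5)^{op}.$$
So these six conditions are equivalent. Condition $(1)$ is the conjunction of $(3)$ and $(3)^{op}$, and $(2)$ is the conjunction of $(4)$ and $(4)^{op}$.
\end{proof}

\begin{remark}
Removing the hypothesis on $R_R$ for all $m$ would amount to proving {\bf GSC}, since $\id_{R^{op}}R\leq m$ implies $_RR\in\G(m)$ by (F2). Also, Shaul \cite{S} shows that the Auslander condition does not give Gorenstein symmetry for Noetherian rings. So some argument special to Artin algebras, such as Lemma \ref{count}, is needed.
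\end{remark}

The remaining results use two observations. First, there are only finitely many $I_j$. So when $_RR\in\G(m)$ we may fix $c\geq0$ with
\begin{equation}\label{c}
\pd_RE^i\leq c\quad\text{for all }i.
\end{equation}
Second, for $t\geq1$,
\begin{equation}\label{split}
\Ext_R^t(\Omega^{-t}(R),R)=0\quad\Longrightarrow\quad\id_RR<t.
\end{equation}
Indeed, this group is $\Ext_R^1(\Omega^{-t}(R),\Omega^{-(t-1)}(R))$, so its vanishing makes $\Omega^{-(t-1)}(R)$ a summand of $E^{t-1}$.

\begin{lemma}\label{shift}
Let $m,s\geq0$.
\begin{enumerate}
\item[$(1)$] Let $0\to K\to X_{s-1}\to\cdots\to X_0\to M\to0$ be exact, with every $X_r$ in $\G(m)$. Then $K\in\G(m)$ if and only if $M\in\G(m+s)$.
\item[$(2)$] If $_RR\in\G(m)$, then $\GP(\Mod R)\subseteq\G(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1) and (F3), a module $X$ lies in $\G(t)$ exactly when $\Ext_R^i(S_j,X)=0$ for all $i,j$ with $i+t<\pd_RI_j$. In the situation of (1), dimension shifting therefore gives
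\begin{equation}\label{iso}
\Ext_R^i(S_j,K)\cong\Ext_R^{i-s}(S_j,M)\quad\text{whenever }i+m<\pd_RI_j,
\end{equation}
and (1) follows.

If $_RR\in\G(m)$, then all projective modules lie in $\G(m)$, because $\Ext_R^i(S_j,-)$ commutes with direct sums. A Gorenstein projective module $K$ begins a sequence as in (1) with projective $X_r$ and with $s$ as large as we like. Taking $s>i$ in \eqref{iso} proves (2).
\end{proof}

\begin{theorem}\label{second}
For every $m\geq0$, the conditions of Theorem \ref{B} are equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{key} gives $(2)\Longrightarrow(1)$. Taking $s=0$ gives $(4)\Longrightarrow(3)$ and $(4)_f\Longrightarrow(3)_f$.

$(1)\Longrightarrow(4)$ and $(4)_f$. The first inclusion follows from the two parts of Lemma \ref{shift}. For the second, put $t=m+s$ and $d=\id_RR$, and let $M\in\G(t)$. If $P$ is projective and $e>t$, then $\id_RP\leq d$ and $\Ext_R^{e+i}(E^i(M),P)=0$ for all $i\geq0$. Hence there are injections
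$$\Ext_R^e(M,P)\hookrightarrow\Ext_R^{e+1}(\Omega^{-1}(M),P)\hookrightarrow\cdots\hookrightarrow\Ext_R^{e+d}(\Omega^{-d}(M),P)=0.$$
So $\Omega^t(M)\in{}^{\bot}\PP(\Mod R)$, and $\Omega^t(M)$ is Gorenstein projective by Lemma \ref{gp}. Truncating the minimal projective resolution of $M$ gives the required resolution of length $t$. Its terms are finitely generated if $M$ is.

$(3)$ or $(3)_f\Longrightarrow(2)$. The first inclusion gives $_RR\in\G(m)$. Take $c$ as in \eqref{c}, and put $t=c+m+1$ and $K=\Omega^{-t}(R)$. Since $E^i(K)=E^{t+i}$, we have $K\in\G(m+c)$. By Lemma \ref{shift}, the finitely generated module $\Omega^c(K)$ lies in $\G(m)$. By the second inclusion it has a Gorenstein projective resolution of length at most $m$. Therefore
$$\Ext_R^t(K,R)\cong\Ext_R^{m+1}(\Omega^c(K),R)=0,$$
and $\id_RR<t$ by \eqref{split}.
\end{proof}

\subsection{Quasi Auslander algebras}

This subsection is not needed for Theorems \ref{A} and \ref{B}. For $N\in\fmod R^{op}$, put $\grade N=\inf\{p\mid\Ext_{R^{op}}^p(N,R)\neq0\}$. For a finitely generated projective right module $Q$ we have $Q\otimes_RI_j\cong\Hom_R(Q^*,I_j)$. Applying this to a projective resolution of $N$ gives
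\begin{equation}\label{tor}
\Tor_p^R(N,I_j)\cong\Hom_R(\Ext_{R^{op}}^p(N,R),I_j).
\end{equation}

Let $M\in\fmod R$ have minimal projective resolution $U_\bullet$, and suppose that $I_j$ has a finite projective resolution $F_\bullet$. The double complex $U_q^*\otimes_RF_p$ is bounded in $p$, and its total complex is quasi-isomorphic to $U_\bullet^*\otimes_RI_j\cong\Hom_R(U_\bullet,I_j)$. So there is a convergent spectral sequence
\begin{equation}\label{ss}
T^2_{p,q}=\Tor_p^R(\Ext_R^q(M,R),I_j)\ \Longrightarrow\ \Ext_R^{q-p}(M,I_j),
\end{equation}
with differentials $T^r_{p,q}\to T^r_{p-r,\,q-r+1}$ for $r\geq2$. The abutment vanishes unless $p=q$.

The next lemma is part of \cite[Theorem 0.1]{AR2}. We include a proof.

\begin{lemma}\label{grade}
If $_RR\in\G(1)$, then $\grade\Ext_R^q(M,R)\geq q$ for all $M\in\fmod R$ and $q\geq0$.
\end{lemma}

\begin{proof}
Write $H^q=\Ext_R^q(M,R)$. Suppose that $\grade H^q<q$ for some $q$, and among such $q$ choose one with $g=\grade H^q$ minimal. Dualizing a minimal projective resolution $Q_\bullet$ of $H^q$ gives an exact sequence
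$$0\to Q_0^*\to\cdots\to Q_g^*\to C\to0,$$
where $C$ contains the nonzero module $\Ext_{R^{op}}^g(H^q,R)$. Let $S_j$ be a simple submodule of the latter. Since $\Hom_R(S_j,C)\neq0$, dimension shifting shows that $\Ext_R^i(S_j,R)\neq0$ for some $i\leq g$. So $I_j$ is a summand of $E^i$, and $\pd_RI_j\leq g+1$.

In \eqref{ss} we have $T^2_{g,q}\neq0$ by \eqref{tor}. No nonzero differential enters this position, because $T^2_{p,*}=0$ for $p\geq g+2$. If one left it, then \eqref{tor} would give $\grade H^{q-r+1}\leq g-r$ for some $r\geq2$. Since $g-r$ is smaller than both $q-r+1$ and $g$, this contradicts the choice of $q$. Thus $T^\infty_{g,q}\neq0$, which is impossible as $g\neq q$.
\end{proof}

\begin{lemma}\label{zero}
Let $_RR\in\G(1)$. If $R$ is right weakly Gorenstein, or if $\id_{R^{op}}R<\infty$, then every $N\in\fmod R^{op}$ of infinite grade is zero.
\end{lemma}

\begin{proof}
In the first case $N$ is Gorenstein projective, so it embeds in a free module. Since $N^*=0$, we get $N=0$.

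In the second case $\pd_RI_j\leq d$ for all $j$, where $d=\id_{R^{op}}R$. So the formula
$$\theta([X])_j=\sum_p(-1)^p\,\ell\big(\Tor_p^R(X,I_j)\big)$$
defines a linear map $\theta:K_0(\fmod R^{op})\otimes\mathbb Q\to\mathbb Q^n$. Take $M=S_t$ in \eqref{ss}. By Lemma \ref{grade} and \eqref{tor}, $T^2_{p,q}=0$ unless $0\leq q\leq p\leq d$. Comparing Euler characteristics gives
$$\sum_{q=0}^d(-1)^q\,\theta\big([\Ext_R^q(S_t,R)]\big)_j=\ell\big(\Hom_R(S_t,I_j)\big).$$
The right side is nonzero exactly when $j=t$, so $\theta$ is onto. Its source also has dimension $n$, so $\theta$ is injective. If $N$ has infinite grade, then $\theta([N])=0$ by \eqref{tor}. Hence $[N]=0$, that is, $N$ has no composition factors.
\end{proof}

\begin{theorem}\label{quasi}
If $R$ is left quasi Auslander, then the conditions of Theorem \ref{A} are equivalent. In particular, {\bf WGSC} and {\bf GSC} hold for $R$.
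\end{theorem}

\begin{proof}
Proposition \ref{key} gives $(3)\Longrightarrow(3)^{op}\Longleftrightarrow(4)\Longleftrightarrow(5)$. Lemma \ref{gp}, applied to $R^{op}$, gives $(3)\Longrightarrow(5)^{op}\Longrightarrow(4)^{op}$. So $(3)$ implies every listed condition, and every listed condition implies $(3)^{op}$ or $(4)^{op}$.

Assume one of these two. Take $c$ as in \eqref{c} and put $N_t=\Ext_R^t(\Omega^{-t}(R),R)$. For $t>c$, the exact sequence
$$0\to\Omega^{-t}(R)\to E^t\to\Omega^{-(t+1)}(R)\to0$$
gives an isomorphism $N_t\cong N_{t+1}$ of right modules. Since $\grade N_t\geq t$ by Lemma \ref{grade}, the module $N_{c+1}$ has infinite grade. It vanishes by Lemma \ref{zero}, and \eqref{split} yields $(3)$.
\end{proof}

Since $\G(0)\subseteq\G(1)$, we recover the reduction of the conjecture of Auslander and Reiten in \cite[Corollary 4.12]{H3}, without using the left-right symmetry of the Auslander condition.

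\begin{corollary}
An Artin algebra satisfying the Auslander condition is Gorenstein if and only if it is weakly Gorenstein on at least one side.
\end{corollary}

\end{document}
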